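\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\desc}{\mathrm{desc}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\title{Algebraic Existence Results for Separable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\overline{t}$-separable code allows a coalition of at most $t$ pirates to be recovered from the set of symbols it holds in each position. Results of Gao and Ge and of Blackburn show that, as the alphabet grows, the best rate of such a code tends to $\rho_t$, where $\rho_2=2/3$ and $\rho_t=1/(t-1)$ for $t\geq 3$. Over a fixed alphabet of size $q$, their probabilistic arguments and later refinements fall short of $\rho_t$ by a term of order $1/\log q$. So they need an alphabet of size exponential in $1/\epsilon$ to reach rate $\rho_t-\epsilon$.

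This paper shows that, for every $t\neq 3$, the true shortfall is polynomially small in $q$. It is always at least a constant multiple of $1/q$, and it is at most a constant multiple of $1/\sqrt{q}$ when $q$ is the square of an odd prime power. An alphabet of size $O(\epsilon^{-2})$ therefore suffices.

For $t=2$ the codes are explicit and non-linear: they consist of rational functions on a curve with one moving pole, and have rate $2/3-1/(\sqrt{q}-1)$. For $t\geq 4$ they are punctured algebraic geometry codes. The paper also shows that, for every $c\geq 3$, the rate of $c$-frameproof codes over any fixed alphabet is bounded away from $1/c$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A $q$-ary code of length $n$ is a subset of $F^n$, where $F$ is an alphabet of $q\geq 2$ symbols. Given $X\subseteq F^n$, write $X(i)$ for the set of symbols that the words of $X$ have in position $i$, and put
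\[
\desc(X)=X(1)\times X(2)\times\cdots\times X(n).
\]
In fingerprinting, $X$ is the set of watermarks held by a coalition of pirates. The following two classes of codes go back to Boneh and Shaw~\cite{BonehShaw} and to Cheng and Miao~\cite{ChengMiao} respectively.

\begin{definition}
A code $\cC$ is \emph{$c$-frameproof} if no codeword lies in $\desc(X)$ for a set $X$ of at most $c$ other codewords.
\end{definition}

\begin{definition}
A code $\cC$ is \emph{$\overline{t}$-separable} if the map $X\mapsto\desc(X)$ is injective on the subsets of $\cC$ of size at most $t$.
\end{definition}

Every $t$-frameproof code is $\overline{t}$-separable, and every $\overline{t}$-separable code is $(t-1)$-frameproof~\cite{ChengMiao}. Blackburn~\cite{Blackburn15} asked where between these two classes the largest separable codes lie. Write $M_t(n,q)$ for the largest size of a $q$-ary $\overline{t}$-separable code of length $n$, and set
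\[
\rho_2=\frac{2}{3},\qquad \rho_t=\frac{1}{t-1}\quad(t\geq 3).
\]
When $n$ is fixed and $q\rightarrow\infty$, Gao and Ge~\cite{GaoGe} (for $t=2$) and Blackburn~\cite{Blackburn15} (for $t\geq 3$) showed that $M_t(n,q)$ lies between constant multiples of $q^{\rho_tn}$ and $q^{\lceil\rho_tn\rceil}$. For the closely related union-free hypergraphs, Frankl and F\"uredi~\cite{FranklFuredi} found the order of magnitude when $t=2$, and Liu, Shangguan and Zhang~\cite{LiuShangguanZhang} have recently found the leading term for most parameters with $t\geq 3$.

This paper is about the usual regime of coding theory, in which the alphabet is fixed and the length grows. The quantity of interest is then the \emph{rate}
\[
R_t(q)=\limsup_{n\rightarrow\infty}\frac{\log_qM_t(n,q)}{n}.
\]
We have $R_t(q)\leq\rho_t$, by~\cite{GaoGe} when $t=2$ and by the bound on frameproof codes~\cite{Blackburn03,StaddonStinsonWei} when $t\geq 3$. Della Fiore and Dalai~\cite[Theorem~2.1]{DellaFioreDalai} proved that
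\begin{equation}
\label{eqn:DFD}
R_2(q)\leq\frac{2q-1}{3q-1}=\frac{2}{3}-\frac{1}{3(3q-1)}.
\end{equation}

The constants in the lower bounds of~\cite{Blackburn15,GaoGe} decay exponentially with $n$, and so these arguments give
\begin{equation}
\label{eqn:random}
R_t(q)\geq\rho_t-O_t(1/\log q).
\end{equation}
For $t=2$ the bound was refined by Gu, Fan and Miao~\cite{GuFanMiao}, and then by Qian, Wang and Ge~\cite[Theorem~III.3]{QianWangGe}, who showed for $q\geq 5$ that
\begin{equation}
\label{eqn:QWG}
R_2(q)\geq 1-\frac{1}{3}\log_q(2q-1)+\frac{1}{9}\log_q\Big(\frac{q-1}{4}\Big)\log_q\Big(\frac{2q-1}{2q-2}\Big).
\end{equation}
The right hand side is $2/3-(1+o(1))/(3\log_2q)$, so it is still of the form~\eqref{eqn:random}. For frameproof codes, algebraic curves are known to do much better than random choice; see Xing~\cite{Xing} and Randriambololona~\cite{Randriambololona}. But the separable codes obtained in this way are $t$-frameproof, and so have rate at most $1/t$.

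Is the loss in~\eqref{eqn:random} a feature of separable codes, or only of the probabilistic method? Our main result shows that it is the latter, with the possible exception of one value of $t$.

\begin{theorem}
\label{thm:main}
Let $t=2$ or $t\geq 4$. There are positive constants $a_t$ and $b_t$ such that
\[
R_t(q)\leq\rho_t-\frac{a_t}{q}
\]
for all $q\geq 2$, and
\[
R_t(q)\geq\rho_t-\frac{b_t}{\sqrt{q}}
\]
whenever $q$ is the square of an odd prime power.
\end{theorem}

The theorem follows from~\eqref{eqn:DFD} and Theorems~\ref{thm:upper}, \ref{thm:two} and~\ref{thm:general} below. It has three consequences for these values of $t$.

First, the smallest alphabet that admits rate $\rho_t-\epsilon$ has size $\Omega(\epsilon^{-1})$ and $O(\epsilon^{-2})$; for the latter bound, take $q$ to be a power of $9$. The bound~\eqref{eqn:random} gives only $2^{O(1/\epsilon)}$.

Secondly, the exponential growth rate of the largest separable codes is determined asymptotically:
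\[
\limsup_{n\rightarrow\infty}M_t(n,q)^{1/n}=(1-o(1))\,q^{\rho_t}
\]
as $q\rightarrow\infty$ through all integers. Indeed, the left hand side is non-decreasing in $q$, and the largest prime $p\leq\sqrt{q}$ satisfies $p^2/q\rightarrow 1$. Previously this growth rate was known only up to a constant factor.

Thirdly, for $t\geq 4$ we obtain an answer to Blackburn's question over a fixed alphabet: the best rates of $\overline{t}$-separable and $(t-1)$-frameproof codes differ by $O_t(1/\sqrt{q})$ when $q$ is the square of an odd prime power.

We should say what is not proved. The case $t=3$ is left open, for a reason explained at the end of the paper. The new lower bounds need large alphabets, and in particular do not improve the binary case. Finally, a gap between $1/q$ and $1/\sqrt{q}$ remains. It is the same gap that separates the Plotkin bound from the Tsfasman--Vl\u{a}du\c{t}--Zink bound for error correcting codes.

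The paper is arranged as follows. Section~\ref{sec:upper} proves the upper bound for frameproof codes. Section~\ref{sec:two} constructs $\overline{2}$-separable codes, and Section~\ref{sec:general} deals with $t\geq 4$.

\section{Upper bounds}
\label{sec:upper}

The proof below counts sets of positions that identify a codeword, as in~\cite{Blackburn03,DyachkovRykov,ShangguanWangGeMiao}. It combines this with Plotkin's averaging argument, applied to codewords with a common prefix (compare~\cite{DellaFioreDalai}). Much stronger bounds are known when $c$ is large compared with $q$; see~\cite{ShangguanWangGeMiao}. When $q$ is large compared with $c$, we know of no earlier bound below $1/c$.

\begin{theorem}
\label{thm:upper}
Let $c\geq 3$ and $q\geq 55$ be fixed. Every $q$-ary $c$-frameproof code $\cC$ of length $n$ satisfies
\[
\frac{\log_q|\cC|}{n}\leq\frac{1}{c}-\frac{1}{3cq}+o(1)
\]
as $n\rightarrow\infty$.
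\end{theorem}
\begin{proof}
Put $b=c-1$ and $\theta=\frac{1}{b}(1-\frac{1}{2q})$. Split each word into a prefix of length $a=\lfloor n\theta/(1+\theta)\rfloor$ and a suffix of length $m=n-a$. Call a codeword \emph{close} if some other codeword has the same prefix and agrees with it in at least $m/q-1$ suffix positions.

Consider $M\geq 1$ codewords that have the same prefix and are not close. Count agreements in the suffix over all $M^2$ ordered pairs of these words. By the Cauchy--Schwarz inequality each position contributes at least $M^2/q$, and so
\[
M^2m/q\leq Mm+M(M-1)(m/q-1).
\]
Hence $M\leq m+1$. So at most $(n+1)q^a$ codewords are not close.

Let $j=\lceil(m-m/q+1)/b\rceil$. We have $m-m/q\leq bj\leq m$ when $n$ is large. Say that a set of positions \emph{identifies} a codeword $x$ if no other codeword agrees with $x$ on that set. If $x$ is close, there is a codeword $y\neq x$ that agrees with $x$ outside some set $J$ of exactly $bj$ suffix positions. In any partition of $J$ into $b$ parts of size $j$, some part identifies $x$. For otherwise we could choose, for each part, another codeword that agrees with $x$ there; together with $y$, these words would show that $\cC$ is not $c$-frameproof. Averaging over the partitions, we see that at least $\frac{1}{b}\binom{bj}{j}$ subsets of $J$ of size $j$ identify $x$.

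A set of $j$ positions identifies at most $q^j$ codewords. So the number of close codewords is at most
\[
bq^j\binom{m}{j}\Big/\binom{bj}{j}=bq^j\prod_{i=bj+1}^{m}\frac{i}{i-j}\leq bq^j\Big(\frac{b}{b-1}\Big)^{m/q}.
\]
Since $b\geq 2$ and $\ln q\geq 4$, we have $\log_q(b/(b-1))\leq 1/(2b)$. Also $j\leq(m-m/q)/b+2$. So there are at most $bq^{\theta m+2}$ close codewords. Both $a$ and $\theta m$ are at most $n\theta/(1+\theta)+1$, and
\[
\frac{\theta}{1+\theta}=\frac{1-1/(2q)}{c-1/(2q)}\leq\frac{1}{c}-\frac{c-1}{2c^2q}\leq\frac{1}{c}-\frac{1}{3cq}.
\]
The theorem follows.
\end{proof}

Smaller alphabets can be handled by padding the words and then reading blocks of six symbols as single symbols. This preserves both the frameproof and the separable properties, and gives an alphabet of size $q^6\geq 55$. So for every $q\geq 2$ the rate of $c$-frameproof codes is bounded away from $1/c$. Taking $c=t-1$, we obtain the upper bound of Theorem~\ref{thm:main} for $t\geq 4$.

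\section{A lower bound for $\overline{2}$-separable codes}
\label{sec:two}

We use the following standard facts; see Stichtenoth~\cite{Stichtenoth}. Let $K$ be a function field of genus $g$ with full constant field $\Fq$. Let $G$ be an effective divisor, and let $\cL(G)$ be its Riemann--Roch space.
\begin{itemize}
\item[(F1)] A non-zero element of $\cL(G)$ vanishes at no more than $\deg G$ rational places outside the support of $G$.
\item[(F2)] We have $\deg G+1-g\leq\dim\cL(G)\leq\deg G+1$. The lower bound is an equality when $\deg G\geq 2g-1$.
\item[(F3)] The number $B_m$ of places of degree $m$ satisfies
\[
|B_m-q^m/m|<(2+7g)q^{m/2}/m.
\]
\item[(F4)] If $q$ is a square, there is a sequence of such fields with $g\rightarrow\infty$ that have $(\sqrt{q}-1+o(1))g$ rational places~\cite{GarciaStichtenoth,TVZ}.
\end{itemize}

\begin{theorem}
\label{thm:two}
Let $q$ be an odd prime power, and let $K$ be a function field of genus $g$ over $\Fq$ with more than $n$ rational places. Suppose that the integers $d\geq\max\{0,2g-1\}$ and $m\geq 2$ satisfy
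\begin{equation}
\label{eqn:degrees}
d+4m<n\quad\text{and}\quad 2d+2m<n.
\end{equation}
Then there is a $q$-ary $\overline{2}$-separable code of length $n$ with
\[
\tfrac{1}{2}B_m(q^m-1)q^{d+1-g}
\]
codewords. In particular, if $q\geq 81$ is the square of an odd prime power, then
\[
R_2(q)\geq\frac{2}{3}-\frac{1}{\sqrt{q}-1}.
\]
\end{theorem}

The idea is that $\desc(\{x,y\})$ reveals the values of both $x+y$ and $xy$. If the codewords come from a single Riemann--Roch space, we can interpolate $xy$ only when the rate is below $1/2$. Instead we give every codeword a pole of large degree, and let this pole vary. The choice of pole carries information, yet it can be read off from $x+y$, and so it is already known when we interpolate $xy$. Rational functions with varying poles were used by Elkies~\cite{Elkies} to construct error correcting codes.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
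Let $P_\infty,P_1,\ldots,P_n$ be distinct rational places, and put $D=dP_\infty$. For each place $Q$ of degree $m$, the quotient $\cL(D+Q)/\cL(D)$ has dimension $m$, by~(F2). Since $q$ is odd, we may choose a set $H_Q$ of non-zero classes in this quotient that contains exactly one class from each pair $\{h,-h\}$.

Let $\mathcal{F}$ be the set of functions $x$ such that, for some $Q$, we have $x\in\cL(D+Q)$ and the class of $x$ lies in $H_Q$. The place $Q$ is the only pole of $x$ other than $P_\infty$; we call it $Q_x$. By~(F2),
\[
|\mathcal{F}|=\tfrac{1}{2}B_m(q^m-1)q^{d+1-g}.
\]
For any $x,y\in\mathcal{F}$, possibly equal, the poles of $x+y$ other than $P_\infty$ are precisely $Q_x$ and $Q_y$. This is clear when $Q_x\neq Q_y$. When $Q_x=Q_y$, it holds because no two classes in $H_{Q_x}$ sum to zero.

Our code consists of the words $(x(P_1),\ldots,x(P_n))$ with $x\in\mathcal{F}$. Suppose that $x,y,z,w\in\mathcal{F}$, not necessarily distinct, satisfy
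\[
\{x(P_i),y(P_i)\}=\{z(P_i),w(P_i)\}\quad\text{for all }i.
\]
It suffices to prove that $\{x,y\}=\{z,w\}$. This shows both that the words are distinct and that the code is $\overline{2}$-separable.

The functions $x+y-z-w$ and $xy-zw$ vanish at every $P_i$. The first lies in $\cL(D+Q_x+Q_y+Q_z+Q_w)$, so it is zero by~(F1) and~\eqref{eqn:degrees}. Comparing the poles of $x+y$ and $z+w$, we find that $Q_x+Q_y=Q_z+Q_w$ as divisors. Hence $xy-zw\in\cL(2D+Q_x+Q_y)$, and so this function is also zero by~(F1) and~\eqref{eqn:degrees}. Thus $x,y$ and $z,w$ are the roots of the same quadratic polynomial over $K$, as required.

For the last statement, take the fields in~(F4), and let $n$ be one less than the number of rational places. Put $d=\lceil n/3\rceil-1$ and $m=\lfloor n/6\rfloor$. Then~\eqref{eqn:degrees} holds. Since $\sqrt{q}-1>6$, we have $d\geq 2g-1$ when $g$ is large. By~(F3), $B_m=(1+o(1))q^m/m$. So the rate of the code is $(d+2m-g)/n+o(1)$, which tends to $2/3-1/(\sqrt{q}-1)$.
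\end{proof}

Theorem~\ref{thm:two} improves on~\eqref{eqn:QWG} for all squares of odd prime powers from $q=961$ onwards.

The construction is easiest to see on the projective line. Suppose that $12\leq n\leq q$ and that $6$ divides $n$. The codewords are then the values of fractions $f/p$, where $p$ is a monic irreducible polynomial of degree $n/6$, where $\deg f<n/2$, and where $f\bmod p$ lies in a chosen half of the non-zero residues. For fixed $n$ and large $q$ this gives $(3/n+o(1))q^{2n/3}$ codewords. A coalition $\{x,y\}$ is traced by recovering $x+y$ by rational interpolation, recovering $xy$ by polynomial interpolation, and solving a quadratic equation.

\section{A lower bound for $\overline{t}$-separable codes when $t\geq 4$}
\label{sec:general}

\begin{theorem}
\label{thm:general}
For every $t\geq 4$ there is a constant $\Lambda$, depending only on $t$, such that
\[
R_t(q)\geq\frac{1}{t-1}-\frac{\Lambda}{\sqrt{q}-1}
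\]
whenever $q$ is the square of an odd prime power. The bound is attained by linear codes.
\end{theorem}

We begin with an outline of the method. We evaluate functions of degree less than $n/(t-1)$ at $n$ places of a curve. Whatever places we use, the resulting code is $(t-1)$-frameproof. This is the property that random choice can only achieve by losing rate.

A failure of separability gives a small space of functions that satisfies many vanishing conditions. We will show that, with two exceptions, the conditions outnumber the degrees of freedom by a constant factor. Because of this margin, all such failures can be avoided by choosing the $n$ places at random from a supply of $\Lambda n$ places, where $\Lambda$ does not depend on $q$. The two exceptions occur when $t=4$. They are a parallelogram and a cube, and they are ruled out by~(F1) when $q$ is odd.

The random choice is handled by the following lemma. Statements of this kind are due to Levi, Mosheiff and Shagrithaya~\cite{LeviMosheiffShagrithaya} for Reed--Solomon codes; for algebraic geometry codes see Brakensiek, Dhar, Gopi and Zhang~\cite{BDGZ} and Yuan and Zhu~\cite{YuanZhu}. We claim no novelty for the lemma, and we give a proof so as to have it in exactly the form we need. As in~\cite{LeviMosheiffShagrithaya}, we expose the places one at a time and follow a potential function. The chain argument in the proof is modelled on that for the Harder--Narasimhan filtration; see Grayson~\cite{Grayson}.

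\begin{lemma}
\label{lem:puncture}
Let $r_0$ and $B$ be positive integers, and let $0<\epsilon\leq 1$. There is a constant $\Lambda$, depending only on $r_0$, $B$ and $\epsilon$, such that the following holds for every prime power $q$ and all $n$ that are sufficiently large in terms of $q$, $r_0$, $B$ and $\epsilon$.

Let $K$ be a function field over $\Fq$, with a rational place $P_\infty$ and a set $\cP$ of at least $\Lambda n$ other rational places. Let $0\leq k\leq n$, and put $L=\cL(kP_\infty)$. Then there are distinct places $P_1,\ldots,P_n\in\cP$ with the following property. Suppose that $V$ is a subspace of $L$ of dimension at most $r_0$, that $U_1,\ldots,U_n$ are subspaces of $V$ of which at most $B$ are distinct, and that every function in $U_i$ vanishes at $P_i$. Then
\begin{equation}
\label{eqn:design}
\sum_{i=1}^n\dim U_i\leq(k+\epsilon n)\dim V.
\end{equation}
\end{lemma}
\begin{proof}
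Choose the sequence $P_1,\ldots,P_n$ of distinct places uniformly at random.

\emph{Patterns.} Let $U$ be a subspace of $\Fq^r$, and let $W$ be a $K$-subspace of $K^r$. Write $\rk(U,W)$ for the rank over $K$ of the matrix of dot products between a basis of $U$ and a basis of $W$. A \emph{pattern} is a sequence $U_1,\ldots,U_n$ of subspaces of $\Fq^r$, where $1\leq r\leq r_0$, such that at most $B$ of the subspaces are distinct and
\begin{equation}
\label{eqn:pattern}
\sum_{i=1}^n\rk(U_i,W)\geq(k+\epsilon n)\dim_KW\quad\text{for every $K$-subspace }W\leq K^r.
\end{equation}
A \emph{solution} of the pattern is a vector $f\in L^r$ such that $(u\cdot f)(P_i)=0$ for all $i$ and all $u\in U_i$.

We claim that if~\eqref{eqn:design} fails, then some pattern has a non-zero solution. Take a counterexample to~\eqref{eqn:design} with $r=\dim V$ as small as possible. For a proper subspace $V'$ of $V$, the spaces $U_i\cap V'$ satisfy~\eqref{eqn:design} with $V'$ in place of $V$. Subtracting, we get
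\begin{equation}
\label{eqn:minimal}
\sum_{i=1}^n\big(\dim U_i-\dim(U_i\cap V')\big)\geq(k+\epsilon n)(r-\dim V').
\end{equation}
This also holds trivially when $V'=V$. Let the entries of $f\in L^r$ be a basis of $V$, and identify $u\in\Fq^r$ with $u\cdot f\in V$. We must check~\eqref{eqn:pattern}.

The valuation ring $\mathcal{O}$ of $P_\infty$ is a principal ideal domain, so $W\cap\mathcal{O}^r$ is a direct summand of $\mathcal{O}^r$. Hence $W$ has a basis in $\mathcal{O}^r$ whose values at $P_\infty$ are linearly independent. Let $V'\leq\Fq^r$ be the space of vectors orthogonal to these values, so $r-\dim V'=\dim_KW$. The rank of a matrix cannot increase on evaluation at $P_\infty$, and so $\rk(U_i,W)\geq\dim U_i-\dim(U_i\cap V')$. Thus~\eqref{eqn:pattern} follows from~\eqref{eqn:minimal}, and the claim is proved.

There are at most $r_0q^{Br_0^2}B^n$ patterns. So it suffices to show that a fixed pattern has a non-zero solution with probability at most $(2B)^{-n}$.

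\emph{Batches.} Define
\[
\mu=\Big\lfloor\frac{\epsilon n}{2B}\Big\rfloor,\qquad\delta=\frac{k+\epsilon n/2}{\mu},\qquad T=\Big\lceil\frac{4Br_0}{\epsilon}\Big\rceil.
\]
Then $\delta\geq 1$, and $\mu\geq\epsilon n/(4B)$ when $n$ is large. Form $\mu$ disjoint batches of positions as follows. If a subspace occurs $n'$ times in the pattern, put $\lfloor n'/\mu\rfloor$ of its positions in each batch. A batch has at most $n/\mu\leq T/r$ positions, so it imposes at most $T$ linear conditions on a solution. For every batch $I$ and every $W$ of dimension $w$, the inequality~\eqref{eqn:pattern} gives
\begin{equation}
\label{eqn:batch}
\sum_{i\in I}\rk(U_i,W)\geq\frac{(k+\epsilon n)w}{\mu}-Bw\geq\delta w.
\end{equation}
Taking $W=K^r$, we see that $\delta r\leq T$.

We expose the places one at a time, batch by batch. Given the past, each new place is uniform on a set of size at least $(\Lambda-1)n$. Let $S$ be the $\Fq$-space of vectors in $L^r$ that satisfy the conditions exposed so far. We will declare each batch to be good or bad, and show that $S=0$ after enough good batches.

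\emph{The first phase.} Between batches we maintain a real number $\lambda$ such that
\begin{equation}
\label{eqn:invariant}
\phi(W):=\dim_{\Fq}(S\cap W)-\lambda\dim_KW+T(\dim_KW)^2\leq 0
\end{equation}
for every $K$-subspace $W$ of $K^r$. A subspace of dimension $w$ projects injectively onto some set of $w$ coordinates, so $\dim_{\Fq}(L^r\cap W)\leq(k+1)w$ by~(F2). We may therefore begin with $\lambda=k+1+Tr$. The first phase lasts as long as $\lambda\geq(2r+1)T$.

At the start of a batch, call a non-zero subspace $W$ \emph{tight} if $\phi(W)>-T$. Suppose that neither of the subspaces $W$ and $W'$ contains the other. The sum of the squares of the dimensions of $W\cap W'$ and $W+W'$ exceeds the corresponding sum for $W$ and $W'$ by at least $2$. Moreover, $S\cap(W+W')$ contains $(S\cap W)+(S\cap W')$. Hence
\[
0\geq\phi(W\cap W')+\phi(W+W')\geq\phi(W)+\phi(W')+2T,
\]
and so $W$ and $W'$ are not both tight. Thus the tight subspaces form a chain, and there are at most $r$ of them.

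Let $W$ be tight, of dimension $w$. At every moment during the batch,
\[
\dim_{\Fq}(S\cap W)>\lambda w-Tw^2-2T\geq\lambda(w-1)-T(w-1)^2.
\]
By~\eqref{eqn:invariant}, $S\cap W$ cannot lie in a subspace of dimension $w-1$. So it spans $W$ over $K$.

Suppose that we are about to expose $P_i$, and put $s=\rk(U_i,W)$. We can choose $u_1,\ldots,u_s\in U_i$ and $f_1,\ldots,f_s\in S\cap W$ so that $\det(u_a\cdot f_b)\neq 0$. This determinant lies in $\cL(rkP_\infty)$, so by~(F1) it vanishes at $P_i$ with probability at most $r/(\Lambda-1)$. If it does not vanish there, the conditions at $P_i$ reduce the dimension of $S\cap W$ by at least $s$.

Call the batch \emph{good} if none of these determinants vanishes at the corresponding place, for any position in the batch and any tight $W$. Given the past, the batch is bad with probability at most
\[
p=\frac{Tr_0^2}{\Lambda-1}.
\]
After a bad batch we leave $\lambda$ unchanged, and~\eqref{eqn:invariant} still holds. After a good batch we replace $\lambda$ by $\lambda-\delta$. For tight $W$, the inequality~\eqref{eqn:batch} shows that $\phi(W)$ has not increased. For any other non-zero $W$, the new value of $\phi(W)$ is at most $-T+\delta r\leq 0$. So~\eqref{eqn:invariant} is maintained.

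\emph{The second phase.} Once $\lambda<(2r+1)T$, taking $W=K^r$ in~\eqref{eqn:invariant} shows that $\dim S\leq 2Tr^2$. If $S\neq 0$ at the start of a later batch, choose a non-zero $f\in S$. By~\eqref{eqn:batch} with $W=Kf$, there are a position $i$ in the batch and a vector $u\in U_i$ with $u\cdot f\neq 0$. Call the batch good if $(u\cdot f)(P_i)\neq 0$. Again the batch is bad with probability at most $p$, and a good batch reduces the dimension of $S$. Once $S=0$, we call all remaining batches good.

Since $k\leq n$ and $\epsilon\leq 1$, we have $k/\delta\leq(1-\epsilon/3)\mu$. So the number of good batches needed to reach $S=0$ is at most
\[
\frac{k+1+Tr}{\delta}+2Tr^2\leq(1-\epsilon/3)\mu+1+3Tr^2\leq(1-\epsilon/4)\mu
\]
when $n$ is large. If the pattern has a non-zero solution, then at least $\epsilon\mu/4\geq\epsilon^2n/(16B)$ batches are bad. Provided $p\leq 1$, this has probability at most $2^np^{\epsilon^2n/(16B)}$. This is at most $(2B)^{-n}$ when $\Lambda$ is large enough in terms of $r_0$, $B$ and $\epsilon$, as required.
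\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Lambda$ be the constant given by Lemma~\ref{lem:puncture} with
\[
r_0=2t-1,\qquad B=2^{2t^2},\qquad\epsilon=\frac{1}{2t^2}.
\]
Take a field $K$ from~(F4) of large genus $g$, with $N+1$ rational places. Put $n=\lfloor N/\Lambda\rfloor$ and $k=\lceil n/(t-1)\rceil-1$, so that
\begin{equation}
\label{eqn:k}
(t-1)k<n.
\end{equation}
Let $L$ and $P_1,\ldots,P_n$ be as in the lemma, and let $\cC$ be the code obtained by evaluating $L$ at these places. By~(F1) we may identify $\cC$ with $L$. By~(F2), its rate is at least
\[
\frac{k+1-g}{n}=\frac{1}{t-1}-\frac{\Lambda}{\sqrt{q}-1}-o(1).
\]
It remains to prove that $\cC$ is $\overline{t}$-separable.

Suppose that $X$ and $X'$ are distinct subsets of $L$, of size at most $t$, with $\desc(X)=\desc(X')$. We may assume that there exists $x\in X\setminus X'$. The non-zero function $\prod_{y\in X'}(x-y)$ vanishes at every $P_i$, so $|X'|=t$ by~(F1) and~\eqref{eqn:k}. Hence $X'\not\subseteq X$, and the same argument shows that $|X|=t$.

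Let $V$ be the span of the differences of elements of $X\cup X'$, and put $r=\dim V$, so $r\leq 2t-1$. Let $V_X$ be the span of the differences of elements of $X$, so $\dim V_X\leq t-1$. Say that a subspace $U$ of $V$ \emph{merges} $X$ and $X'$ if these two sets have the same image in $L/U$. Any such subspace is non-zero and satisfies
\begin{equation}
\label{eqn:merge}
V=V_X+U.
\end{equation}
A \emph{direction} is a subspace of dimension $1$ that merges $X$ and $X'$. Let $H$ be the sum of all the directions, and put $m=\dim H$.

Let $U_i$ be the span of those differences of elements of $X\cup X'$ that vanish at $P_i$. Since $X(i)=X'(i)$, the space $U_i$ merges $X$ and $X'$. At most $B$ of the spaces $U_i$ are distinct. Writing $\alpha=1/(t-1)+\epsilon$, and applying Lemma~\ref{lem:puncture} to $V$ and to $H$, we obtain
\begin{equation}
\label{eqn:two_sums}
\sum_{i=1}^n\dim U_i\leq\alpha rn\quad\text{and}\quad\sum_{i=1}^n\dim(U_i\cap H)\leq\alpha mn.
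\end{equation}

By~\eqref{eqn:merge}, $\dim U_i\geq r-(t-1)$ for all $i$. So $(1-\alpha)r\leq t-1$. But
\[
(1-\alpha)(t+1)=t-\frac{2}{t-1}-\frac{t+1}{2t^2}>t-1,
\]
since $t\geq 4$. Hence $r\leq t$.

Each $U_i$ either has dimension at least $2$ or is a direction, and so $\dim U_i+\dim(U_i\cap H)\geq 2$. Adding the inequalities~\eqref{eqn:two_sums} gives $\alpha(r+m)\geq 2$. Since $\alpha(2t-3)<2$, we find that $r+m\geq 2t-2$. As $m\leq r\leq t$, just two cases remain.

\medskip
\emph{Case 1: $r=t$ and $m\geq t-2$.} Let $\ell$ be a direction. By~\eqref{eqn:merge}, the set $X$ is affinely independent and $\ell\cap V_X=0$. So reduction modulo $\ell$ is injective on $X$, and similarly on $X'$. There is therefore a unique bijection $\sigma_\ell\colon X\rightarrow X'$ with $\sigma_\ell(x)-x\in\ell$ for all $x$, and it fixes $X\cap X'$ pointwise.

Since $m\geq 2$, there are distinct directions $\ell$ and $\ell'$. The permutation $\pi=\sigma_{\ell'}^{-1}\sigma_\ell$ of $X$ moves precisely the elements of $X\setminus X'$, because $\ell\cap\ell'=0$. All the differences $\pi(x)-x$ lie in $(\ell+\ell')\cap V_X$, which has dimension at most $1$. As $X$ is affinely independent, $\pi$ must be a transposition. So we may write $X\setminus X'=\{x,x'\}$ and $X'\setminus X=\{y,y'\}$.

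Every direction contains $u=y-x$ or $v=y'-x$. Hence $m=2$ and $t=4$. The difference $x'-y'$ is a multiple of $u$, and $x'-y$ is a multiple of $v$, so $x'=x+u+v$.

By~(F1) and~\eqref{eqn:k}, there is a place $P_i$ at which $u$ and $v$ take non-zero values $a$ and $b$. After subtracting $x(P_i)$, the values of $x,x'$ at $P_i$ form the set $\{0,a+b\}$, and those of $y,y'$ form the set $\{a,b\}$. These sets are disjoint. Since $X(i)=X'(i)$, all of their elements must be values of the two functions in $X\cap X'$. So each set has only one element, which means that $a+b=0$ and $a=b$. This is impossible, as $q$ is odd.

\medskip
\emph{Case 2: $r=m=t-1$.} Choose $m$ directions that span $V$, and use them as coordinate axes for the affine space containing $X\cup X'$. Call two points \emph{adjacent} if they differ in exactly one coordinate. Each $x\in X\setminus X'$ is adjacent to a point of $X'$ along every axis. Choosing one such point for each axis gives a set $N(x)\subseteq X'$ of size $m$. For $y\in X'\setminus X$, define $N(y)\subseteq X$ in the same way. For distinct points $z$ and $z'$ we have $|N(z)\cap N(z')|\leq 2$, with equality only if $z$ and $z'$ differ in exactly two coordinates.

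Suppose first that $X\setminus X'=\{x\}$ and $X'\setminus X=\{y\}$, so that $|X\cap X'|=m$. If $x$ and $y$ are not adjacent, then $N(x)=X\cap X'=N(y)$, and so $m\leq 2$. If they are adjacent along some axis, then their chosen neighbours along the other axes are $2(m-1)$ distinct points of $X\cap X'$, and again $m\leq 2$. Both conclusions contradict $m=t-1\geq 3$.

So there are distinct points $x,x'\in X\setminus X'$, and
\[
2m-2\leq|N(x)\cup N(x')|\leq|X'|=m+1.
\]
Hence $m=3$ and $t=4$, and equality holds throughout. We may choose coordinates so that $x=(0,0,0)$ and $x'=(1,1,0)$, and then
\[
X'=\{(1,0,0),(0,1,0),(0,0,\beta),(1,1,\beta')\}
\]
for some non-zero $\beta$ and $\beta'$. Projecting along the third axis shows that the other two points of $X$ have the form $(1,0,\gamma)$ and $(0,1,\gamma')$. Projecting along the first axis gives $\gamma=\beta$ and $\gamma'=\beta'$, and projecting along the second gives $\gamma=\beta'$. So there are non-zero functions $u,v,w\in L$ with
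\[
X=x+\{0,\,u+v,\,u+w,\,v+w\}\quad\text{and}\quad X'=x+\{u,\,v,\,w,\,u+v+w\}.
\]

By~(F1) and~\eqref{eqn:k}, there is a place $P_i$ at which $u$, $v$ and $w$ take non-zero values $a$, $b$ and $c$. Since $X(i)=X'(i)$,
\[
\{0,\,a+b,\,a+c,\,b+c\}=\{a,\,b,\,c,\,a+b+c\}.
\]
The right hand side contains $0$, so $a+b+c=0$. The left hand side now contains $-a$, so $-a\in\{a,b,c\}$. But $-a\neq a$ as $q$ is odd, while $-a=b$ gives $c=0$ and $-a=c$ gives $b=0$.

\medskip
Both cases are impossible. So $\cC$ is $\overline{t}$-separable, and the theorem is proved.
\end{proof}

We end with the case $t=3$. Suppose that $u$ and $v$ are linearly independent words in a linear code, and that in every position one of $u$, $v$ and $u+v$ is zero. Then $\{0,u,v\}$ and $\{u+v,u,v\}$ have the same descendants. This configuration imposes $n$ conditions on two codewords, so at rate $1/2$ it leaves none of the margin that Lemma~\ref{lem:puncture} needs. We do not know whether $R_3(q)=1/2-o(1/\log q)$.

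\end{document}
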